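\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\ep}{\varepsilon}

\title{A short proof of the classification of geodesic networks\\ in Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the $\gamma$-Liouville quantum gravity metric for $\gamma\in(0,2)$, and let $d_\gamma$ be its dimension. Gwynne (2021) proved that a fixed point is joined to every other point by at most three geodesics, that the points with three geodesics form a countable dense set, and that those with two form a dense set of dimension between $1$ and $d_\gamma-1$. We give a short proof of this theorem, based on Euler's formula, winding numbers, and a deterministic Lipschitz estimate. We also recover his two other main results: the list of dense geodesic networks, and a uniform bound on the number of geodesics between two arbitrary points. Our proof that such a bound exists does not use confluence of geodesics.
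\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Fix $\gamma\in(0,2)$ and let $h$ be a whole-plane Gaussian free field (GFF) with mean zero on the unit circle. Liouville quantum gravity (LQG) is the random geometry described by the formal metric tensor $e^{\gamma h}(dx^2+dy^2)$. Its distance function $D_h$ was constructed in \cite{DDDF,GM21}. It is a length metric which induces the usual topology on $\C$ and has Hausdorff dimension $d_\gamma>2$.

The geodesics of $D_h$ are confluent: those which leave a fixed point run together for a while and then branch, as in a tree \cite{GM20,GPS}. There are exceptional points at which several branches end. For the Brownian map, which corresponds to $\gamma=\sqrt{8/3}$, Le Gall \cite{LG} described these points through the encoding by the continuum random tree. Angel, Kolesnik, and Miermont \cite{AKM} then determined which networks of geodesics join a dense set of pairs. No such encoding is known for other values of $\gamma$, but Gwynne \cite{Gwy} showed that the same qualitative picture holds for all $\gamma\in(0,2)$. His work is an input to the recent proof of strong confluence by Bhatia and Kavvadias \cite{BK}.

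Here we give shorter proofs of the main theorems of \cite{Gwy}. The facts about $D_h$ which we quote are collected in Section~\ref{sec-prelim}. Each of them is also an external input to \cite{Gwy}, and no result proved in that paper is used.

\subsection{Main results}

Let $k(z,w)$ be the number of $D_h$-geodesics from $z$ to $w$, and put $\cR_j:=\{z\in\C: k(0,z)=j\}$. Dimensions are always taken with respect to $D_h$. Our principal goal is the following statement, which is \cite[Theorem 1.2]{Gwy}.

\begin{thm}\label{thm-main}
Almost surely, $\C=\cR_1\cup\cR_2\cup\cR_3$, and:
\begin{enumerate}
\item $\cR_1$ has full Lebesgue measure;
\item $\cR_2$ is dense, and its Hausdorff dimension lies in $[1,d_\gamma-1]$;
\item $\cR_3$ is dense and countably infinite.
\end{enumerate}
\end{thm}

The next two results, \cite[Theorems 1.5 and 1.7]{Gwy}, allow both endpoints to vary.

\begin{defn}
Let $N(n,m)$ be the set of pairs $(z,w)$ for which some point $u$ has the following properties. All geodesics from $z$ to $w$ visit $u$; we have $k(u,z)=n$ and $k(u,w)=m$; and for $v\in\{z,w\}$, any two distinct geodesics from $u$ to $v$ agree up to some positive time and afterwards meet only at $v$. Such a pair is said to induce a \emph{normal $(n,m)$-network}.
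\end{defn}

\begin{thm}\label{thm-dense}
Almost surely, each of the nine sets $N(n,m)$ with $n,m\in\{1,2,3\}$ is dense in $\C\times\C$, and the complement of their union is nowhere dense.
\end{thm}

\begin{thm}\label{thm-finite}
There is a deterministic $m=m(\gamma)<\infty$ such that a.s.\ $k(z,w)\le m$ for all $z,w\in\C$.
\end{thm}

The proof gives $m=2^{\lfloor 2d_\gamma\rfloor}$. A short supplement (Proposition~\ref{prop-linear}) lowers this to $3\lfloor 2d_\gamma\rfloor+1$, so the values $23$ (for small $\gamma$) and $50$ (for all $\gamma$) recorded in \cite{Gwy} become $13$ and $28$.

Our argument departs from \cite{Gwy} in three places.
\begin{itemize}
\item \emph{Countability, and the bound of three.} We label a point with three geodesics by three rational points which those geodesics separate. The labels are deterministic, so there is no need for filled metric balls, leftmost geodesics, or confluence points and their boundary arcs.
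\item \emph{Existence.} We continue $\arg\frac{z-a}{z-b}$ along the geodesics from $0$, for nearby rational points $a,b$. The set where the result is ambiguous contains a continuum joining $a$ to $b$, and this continuum contains a point with three geodesics. This replaces the decomposition into cells, the homology lemma, and the localization step of \cite[Section 3.3]{Gwy}.
\item \emph{Upper bounds.} If we add $n$ bump functions to the field, the heights which produce an $(n+1)$-fold tie are a Lipschitz function of the endpoints. Counting boxes for a fixed realization then replaces the one-point estimate, the moment bounds for Radon--Nikodym derivatives, and the sampling from the LQG measure in \cite[Section 4]{Gwy}. We only need each geodesic to leave the union of the \emph{preceding} ones, so Theorem~\ref{thm-finite} follows from the pigeonhole principle.
\end{itemize}

Several ideas are borrowed. From \cite{Gwy} we keep the use of non-crossing to obtain countability, and the breaking of ties by bump functions which a reference geodesic avoids; in particular, Lemma~\ref{lem-lip} is a relative of \cite[Lemma 4.6]{Gwy}. The deduction of Theorem~\ref{thm-dense} from Theorem~\ref{thm-main} is that of \cite{AKM,Gwy} and is included for completeness. The labeling by rational points is in the spirit of Moore's triod theorem \cite{Moore}; see \cite{ST,Zam} for cut loci and points with three geodesics on Alexandrov and convex surfaces. Detecting connectedness through branches of the argument is classical. Our box count is the usual proof of Eilenberg's coarea inequality \cite[2.10.25]{Fed}. Lipschitz maps were used for dimension \emph{lower} bounds in LQG in \cite{BGH}, and finite-dimensional perturbations were used to bound the number of minimizers in Lagrangian dynamics in \cite{BC}.

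\subsection{Open problems}

Our method does not identify the dimension of $\cR_2$ or the best constant in Theorem~\ref{thm-finite}. The latter is $9$ for $\gamma=\sqrt{8/3}$ \cite{MQb}, and is conjectured in \cite{Gwy} to be $9$ for every $\gamma$. Conjectures about the networks which are not dense can be found in \cite{Dau,BK}.

\section{Preliminaries}\label{sec-prelim}

After setting up notation, we state the results which we quote. We then record the one lemma through which randomness enters our perturbation arguments.

\subsection{Notation}

A point is \emph{rational} if both of its coordinates are. A \emph{rational disk} is an open Euclidean disk $B$ with rational center and radius, and $\lambda B$ is the concentric disk with $\lambda$ times the radius. For each such $B$, fix a smooth function $\phi_B:\C\to[0,1]$ which equals $1$ on $2B$ and vanishes outside $3B$.

Let $\cM$ be the set of length metrics on $\C$ which induce the Euclidean topology and whose closed balls are compact. We view it as a Borel subset of the space of continuous functions on $\C\times\C$. A \emph{geodesic} is a shortest path, run at unit speed; we also use the word for its range. For $D\in\cM$, any two points are joined by a geodesic. If $z_j\to z$, then any sequence of geodesics from $0$ to $z_j$ has a subsequence which, after linear time changes, converges uniformly to a geodesic from $0$ to $z$ \cite[Section 2.5]{BBI}.

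For $D\in\cM$ and a bounded continuous function $f$, let $e^f\cdot D\in\cM$ be the length metric in which a path $P$ has length $\int_P e^f\,ds$, where $ds$ is $D$-arclength. Given rational disks $B_1,\dots,B_n$, we write
\begin{equation}\label{eqn-Dx}
\phi=(\phi_{B_1},\dots,\phi_{B_n}),\qquad D_x:=e^{x\cdot\phi}\cdot D\quad\text{for }x\in[0,1]^n .
\end{equation}
The metric $D_x$ is non-decreasing in each coordinate of $x$, and $D\le D_x\le e^nD$.

\subsection{Basic properties of the LQG metric}

We use the following facts.
\begin{enumerate}[(A)]
\item Almost surely, $D_h\in\cM$, and $D_{h+f}=e^{\xi f}\cdot D_h$ for all bounded continuous $f$, where $\xi=\gamma/d_\gamma$. Modulo multiplicative constants, the law of $D_h$ is translation invariant. See \cite{GM21} and \cite[Lemma 3.8]{DFGPS}.
\item If $f$ is deterministic, smooth, and compactly supported, then $h$ and $h+f$, viewed modulo additive constants, have equivalent laws \cite[Proposition 2.9]{MS}.
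\item For fixed $z$ and $w$, a.s.\ $k(z,w)=1$ \cite[Theorem 1.2]{MQa}.
\item Almost surely, each compact set can be covered by at most $\ep^{-d_\gamma+o(1)}$ sets of $D_h$-diameter at most $\ep$, as $\ep\to0$ \cite[Theorem 1.1]{AFS}.
\end{enumerate}

\subsection{Confluence of geodesics}

Call $D\in\cM$ \emph{non-merging at $q$} if, for each geodesic $P:[0,T]\to\C$ started at $q$ and each $t<T$, there is only one geodesic from $q$ to $P(t)$. Smooth Riemannian metrics have this property, so by itself it neither limits the number of geodesics to a point nor produces points with several. The next two facts are due to Gwynne, Pfeffer, and Sheffield. By translation invariance, they hold a.s.\ for all rational $q$ at once.
\begin{enumerate}[(A)]
\setcounter{enumi}{4}
\item $D_h$ is non-merging at $q$ \cite[Lemma 3.9]{GPS}.
\item Each neighborhood $U$ of $q$ contains an open neighborhood $U'$ of $q$ and a point $Z\notin U'$ such that all $D_h$-geodesics between $U'$ and $\C\setminus U$ visit $Z$ \cite[Theorem 1.2]{GPS}.
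\end{enumerate}

\subsection{From almost every perturbation to almost every field}

\begin{lem}\label{lem-transfer}
Fix rational disks $B_1,\dots,B_n$. Let $E\subset\cM$ be universally measurable and invariant under multiplication by positive constants. If a.s.\ the set $\{x\in[0,1]^n:(D_h)_x\in E\}$ has Lebesgue measure zero, then $\PP[D_h\in E]=0$.
\end{lem}
\begin{proof}
Fubini's theorem gives a deterministic $x$ with $\PP[(D_h)_x\in E]=0$. By (A), $(D_h)_x=D_{h+f}$ for $f=\xi^{-1}x\cdot\phi$, and membership in $E$ depends on the field only modulo additive constants. Now apply (B).
\end{proof}

Each set $E$ to which we apply the lemma is built, by countably many Boolean operations, from conditions of the form ``there exist finitely many paths with a given Borel property.'' Such conditions define analytic sets, so $E$ is universally measurable.

\section{Geodesics from a fixed point and dense networks}\label{sec-fixed}

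Sections~\ref{sec-countable} and~\ref{sec-four} show that only countably many points have three geodesics from $0$ and that none has four. Section~\ref{sec-exist} produces points with two and three geodesics in every open set. In Section~\ref{sec-proof} we assemble Theorem~\ref{thm-main}, postponing the bound $d_\gamma-1$ to Section~\ref{sec-upper}. Section~\ref{sec-normal} treats normal networks.

\subsection{Only countably many points have three geodesics}\label{sec-countable}

\begin{prop}\label{prop-countable}
If $D\in\cM$ is non-merging at $0$, then at most countably many points are joined to $0$ by three or more geodesics.
\end{prop}

For such a metric, two geodesics from $0$ which share a point $u$ agree until they reach $u$, unless both of them end there. In particular, two distinct geodesics from $0$ to $z$ agree up to some time, and their remaining parts form a Jordan curve through $z$. More generally, the union of $j$ distinct geodesics from $0$ to $z$ is a finite plane graph, obtained from a tree by gluing $j$ leaves together at $z$. When $j=3$ we call this union a \emph{theta ending at $z$}. A theta \emph{separates} $a,b,c$ if these points lie in three different components of its complement.

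\begin{lem}\label{lem-theta}
Let $D\in\cM$ be non-merging at $0$. Every theta separates some triple of rational points. Two thetas which separate the same triple end at the same point.
\end{lem}
\begin{proof}
A theta $\Gamma$ ending at $z$ is a connected plane graph with one more edge than it has vertices. By Euler's formula it has exactly three faces, which gives the first claim. The boundary of each face contains a cycle, and all cycles of $\Gamma$ pass through $z$. Hence $z$ lies on the boundary of every face.

Suppose that $\Gamma$ and a theta $\Gamma'$ ending at $z'\ne z$ both separate $a,b,c$. A point with several geodesics can lie on a geodesic from $0$ only as its terminal point, so $z\notin\Gamma'$ and $z'\notin\Gamma$. Each of the three geodesics of $\Gamma'$ therefore meets $\Gamma$ in an initial segment. It follows that $\Gamma'\setminus\Gamma$ is a union of three arcs containing $z'$, so it is connected and lies in one face of $\Gamma$. The other two faces, together with $z$, form a connected set which misses $\Gamma'$ and contains two of $a,b,c$. This is a contradiction.
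\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-countable}]
For each point in question, choose a theta ending there and a rational triple which it separates. By Lemma~\ref{lem-theta}, different points receive different triples.
\end{proof}

\subsection{No point has four geodesics}\label{sec-four}

\begin{prop}\label{prop-four}
Almost surely, $k(0,z)\le3$ for all $z\in\C$.
\end{prop}
\begin{proof}
Given rational points $a,b,c$ and a rational disk $B$, let $E$ be the set of metrics $D\in\cM$ which are non-merging at $0$ and for which there is a point $z$ such that
\begin{itemize}
\item some theta ending at $z$ separates $a,b,c$ and avoids $3B$, and
\item some geodesic from $0$ to $z$ enters $B$.
\end{itemize}
If a non-merging metric has four geodesics from $0$ to $z$, then shortly before reaching $z$ the fourth lies off the theta formed by the other three. Such a metric thus belongs to one of these countably many sets $E$. By (E) and Lemma~\ref{lem-transfer}, it is enough to show that for each $D\in\cM$, at most one $t\in[0,1]$ satisfies $D_t=e^{t\phi_B}\cdot D\in E$.

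Suppose $s<t$ and $D_s,D_t\in E$, with corresponding points $z$ and $z'$. The three $D_s$-geodesics of the theta ending at $z$ avoid $3B$, so they have the same length for $D_t$ as for $D_s$. Since $D_t\ge D_s$, they are also $D_t$-geodesics, and $D_t(0,z)=D_s(0,z)$. Lemma~\ref{lem-theta}, applied to $D_t$, gives $z'=z$. So there is a $D_t$-geodesic from $0$ to $z$ which enters $B$. Its $D_s$-length is strictly less than $D_t(0,z)=D_s(0,z)$, which is impossible.
\end{proof}

\subsection{Every open set contains points with two and three geodesics}\label{sec-exist}

\begin{prop}\label{prop-exist}
Almost surely, each non-empty open set $U$ contains a compact connected set $K$, with two distinct points $a,b\in K$, such that $k(0,z)\ge2$ for all $z\in K\setminus\{a,b\}$ and $k(0,z)\ge3$ for some $z\in K$.
\end{prop}
\begin{proof}
In the setting of (F), a geodesic with both endpoints outside $U$ cannot enter $U'$, since it would visit $Z$ twice. In particular, a rational point can lie on a geodesic only as an endpoint. We may assume that our set $U$ is bounded and that $0\notin U$. Choose a disk $V\subset U$ which is avoided by all geodesics from $0$ to $\C\setminus U$, and distinct rational points $a,b\in V$.
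\medskip

\noindent\textit{Step 1: three closed sets.}
For a geodesic $P$ from $0$ to a point other than $a$, let $\theta_a(P)$ be the total change of $\arg(\cdot-a)$ along $P$. This is defined because $P$ avoids $a$. Define $\theta_b$ in the same way, and set
\begin{align*}
W_a&:=\{a\}\cup\{z\ne a:\ \theta_a\text{ is not constant on the set of geodesics from $0$ to $z$}\},\\
W_b&:=\{b\}\cup\{z\ne b:\ \theta_b\text{ is not constant on this set}\},\\
W&:=\{a,b\}\cup\{z\ne a,b:\ \theta_a-\theta_b\text{ is not constant on this set}\}.
\end{align*}
Clearly $W\subset W_a\cup W_b$. If $P,P'$ both end at $z$, then $(\theta_a(P)-\theta_a(P'))/2\pi$ is the winding number about $a$ of the loop which goes out along $P$ and returns along $P'$. So distinct values of $\theta_a$, of $\theta_b$, or of $\theta_a-\theta_b$ at a given $z$ differ by at least $2\pi$.

If $z_j\to z\ne a$, then any geodesics $P_j$ from $0$ to $z_j$ converge along a subsequence to a geodesic $P$ from $0$ to $z$, and along this subsequence $\theta_a(P_j)\to\theta_a(P)$. The same holds for $b$. It follows that $W_a$, $W_b$, and $W$ are closed, and that $\theta_a-\theta_b$ defines a continuous function on $\C\setminus W$. Up to an additive constant, this function is a branch of $\arg\frac{z-a}{z-b}$. Consequently,
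\begin{equation}\label{eqn-wind}
\text{every loop in $\C\setminus W$ has the same winding number about $a$ as about $b$.}
\end{equation}
If $z\notin U$, a loop formed by two geodesics from $0$ to $z$ avoids $V$, so it winds equally about $a$ and $b$. Hence $W\subset U$, and $W$ is compact.
\medskip

\noindent\textit{Step 2: $a$ and $b$ lie in the same component of $W$.}
Otherwise $W$ is the union of disjoint compact sets $A\ni a$ and $A'\ni b$. Take a fine square grid, and consider the union of the closed squares which meet $A$. Its oriented boundary is a finite sum of loops in $\C\setminus W$, with total winding number $1$ about $a$ and $0$ about $b$. This contradicts \eqref{eqn-wind}. Let $K$ be the component of $W$ containing $a$ and $b$. By the definition of $W$, we have $k(0,z)\ge2$ on $K\setminus\{a,b\}$.
\medskip

\noindent\textit{Step 3: a point with three geodesics.}
The closed sets $W_a$ and $W_b$ cover the connected set $K$, and both meet it. So there is a point $z\in K\cap W_a\cap W_b$. By (C), $a\notin W_b$ and $b\notin W_a$, whence $z\ne a,b$. Suppose that $k(0,z)=2$. After their common initial segment is removed, the two geodesics form a Jordan curve. Its winding numbers about $a$ and $b$ are both non-zero, since $z\in W_a\cap W_b$, and they are different, since $z\in W$. But the winding number of a Jordan curve is zero outside and constant inside. Hence $k(0,z)\ge3$.
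\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Proposition~\ref{prop-four} gives $\C=\cR_1\cup\cR_2\cup\cR_3$. Assertion 1 follows from (C) and Fubini's theorem. The set $\cR_3$ is countable by (E) and Proposition~\ref{prop-countable}, and it is dense, hence infinite, by Proposition~\ref{prop-exist}.

Let $K\subset U$ be as in Proposition~\ref{prop-exist}. The $1$-Lipschitz function $D_h(a,\cdot)$ maps $K$ onto a non-degenerate interval, so $K$ has Hausdorff dimension at least $1$. All but countably many points of $K$ belong to $\cR_2$. Thus $\cR_2$ is dense and has dimension at least $1$. The upper bound $d_\gamma-1$ is the case $A=\{0\}\times\C$, $n=1$ of Proposition~\ref{prop-dim} below. \qed

\subsection{Proof of Theorem~\ref{thm-dense}}\label{sec-normal}

By translation invariance, Theorem~\ref{thm-main} holds a.s.\ with every rational point in place of $0$. Let $p\ne q$ be rational. Apply (F) to the $D_h$-balls of radius $D_h(p,q)/10$ about $p$ and $q$, to obtain open sets $U'\ni p$, $V'\ni q$ and points $Z_p,Z_q$. For $(z,w)\in U'\times V'$, each geodesic from $z$ to $w$ visits both $Z_p$ and $Z_q$, and it does so in this order because $Z_p$ is closer to $z$. As $k(p,q)=1$, there is only one geodesic from $Z_p$ to $Z_q$. Its midpoint $u$ therefore lies on all geodesics from $U'$ to $V'$.

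Prepending the unique geodesic from $p$ to $u$ is a bijection from the geodesics between $u$ and $w$ to those between $p$ and $w$. So $k(u,w)=k(p,w)$. Any two geodesics from $u$ to $w$ agree until $Z_q$, and by (E) at $p$, once they have separated they meet only at $w$. The same reasoning applies to the geodesics from $u$ to $z$, with $q$ in place of $p$. Hence
\[
(z,w)\in N\bigl(k(q,z),\,k(p,w)\bigr)\qquad\text{for all }(z,w)\in U'\times V'.
\]
By Theorem~\ref{thm-main}, the functions $k(q,\cdot)$ and $k(p,\cdot)$ take only the values $1,2,3$, and take each of them on a dense set. So the nine sets $N(n,m)$ cover $U'\times V'$, and each is dense in it. The union of the sets $U'\times V'$ over all $p,q$ is open and dense in $\C\times\C$, and the theorem follows. \qed

\section{Dimension bounds and the number of geodesics between two points}\label{sec-upper}

Say that geodesics $P_0,\dots,P_n$ from $z$ to $w$ form an \emph{$n$-chain} if $P_i\not\subset P_0\cup\dots\cup P_{i-1}$ for $1\le i\le n$. Let $\cS_n$ be the set of pairs joined by an $n$-chain of $D_h$-geodesics. A geodesic from $z$ can visit a point $u$ only at time $D_h(z,u)$, so $\cS_1=\{(z,w):k(z,w)\ge2\}$. We measure distances between pairs by
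\[
\rho_D\bigl((z,w),(z',w')\bigr):=D(z,z')+D(w,w'),
\]
and we assign dimension $-\infty$ to the empty set.

\begin{prop}\label{prop-dim}
Let $(A,\alpha)$ be either $(\{0\}\times\C,\,d_\gamma)$ or $(\C\times\C,\,2d_\gamma)$, and let $n\ge1$. Almost surely, $\cS_n\cap A$ has Hausdorff dimension at most $\alpha-n$. In particular, it is empty if $n>\alpha$.
\end{prop}

We prove a deterministic estimate in Section~\ref{sec-lip}, deduce the proposition in Section~\ref{sec-count}, and obtain Theorem~\ref{thm-finite} in Section~\ref{sec-finite}. These three subsections use only facts (A), (B), and (D), and do not depend on Section~\ref{sec-fixed}.

\subsection{A Lipschitz estimate}\label{sec-lip}

Given an $n$-chain, choose for each $i\ge1$ a point of $P_i$ which is on no earlier path, and a small enough rational disk $B_i$ containing it. Then
\begin{equation}\label{eqn-chain}
P_i\cap B_i\ne\emptyset\quad(1\le i\le n),\qquad P_i\cap3B_j=\emptyset\quad(0\le i<j\le n).
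\end{equation}
From now on, fix rational disks $B_1,\dots,B_n$ and a closed disk $K$ centered at $0$ with integer radius. For $D\in\cM$, let $S(D)$ be the set of pairs in $A\cap(K\times K)$ which are joined by $D$-geodesics $P_0,\dots,P_n$ satisfying \eqref{eqn-chain}. Countably many sets of the form $S(D_h)$ cover $\cS_n\cap A$, so it suffices to bound the dimension of one of them. Recall the metrics $D_x$ from \eqref{eqn-Dx}.

\begin{lem}\label{lem-lip}
For each $D\in\cM$ there is a constant $C<\infty$ such that, for all $x,y\in[0,1]^n$,
\[
p\in S(D_x)\ \text{ and }\ p'\in S(D_y)\qquad\Longrightarrow\qquad \max_i|x_i-y_i|\le C\rho_D(p,p').
\]
\end{lem}
\begin{proof}
Put $\delta=\rho_D(p,p')$, so that $|D_v(p)-D_v(p')|\le e^n\delta$ for all $v\in[0,1]^n$. Let $P_0,\dots,P_n$ be the $D_x$-geodesics for $p$, and let $\mathbf 1=(1,\dots,1)$. Since $P_0$ avoids all the bumps and $D_{\mathbf 1}\ge D_x$, we have $D_x(p)=D_{\mathbf 1}(p)$. Likewise $D_y(p')=D_{\mathbf 1}(p')$. Therefore
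\begin{equation}\label{eqn-compare}
D_x(p)-D_y(p)=\bigl(D_{\mathbf 1}(p)-D_{\mathbf 1}(p')\bigr)+\bigl(D_y(p')-D_y(p)\bigr)\le2e^n\delta .
\end{equation}

Fix $i\ge1$, and let $\ell(v)=\int_{P_i}e^{v\cdot\phi}\,ds$ be the $D_v$-length of $P_i$. On $[0,1]^n$, the derivatives $\partial_j\ell(v)=\int_{P_i}\phi_{B_j}e^{v\cdot\phi}\,ds$ satisfy the following bounds.
\begin{itemize}
\item For $j>i$ we have $\partial_j\ell=0$, since $P_i$ avoids $3B_j$.
\item For $j<i$ we have $0\le\partial_j\ell\le M:=e^{2n}\operatorname{diam}_D K$, since the $D$-length of $P_i$ is at most $D_x(p)\le e^n\operatorname{diam}_DK$.
\item We have $\partial_i\ell\ge c:=\min_jD(B_j,\C\setminus2B_j)>0$. Indeed, $P_i$ enters $B_i$, and its starting point lies on $P_0$, hence outside $3B_i$.
\end{itemize}
Also, $\ell(x)=D_x(p)$ and $\ell(y)\ge D_y(p)$. If $x_i\ge y_i$, then \eqref{eqn-compare} and the mean value theorem give
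\[
2e^n\delta\ \ge\ \ell(x)-\ell(y)\ \ge\ c\,|x_i-y_i|-M\sum_{j<i}|x_j-y_j| .
\]
If $x_i<y_i$, exchanging $(x,p)$ with $(y,p')$ gives the same inequality between the two outer terms. The lemma follows by induction on $i$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-dim}}\label{sec-count}

Fix a realization $D=D_h\in\cM$ for which (D) holds. For each $j\ge1$, cover $A\cap(K\times K)$ by at most $2^{\alpha j+o(j)}$ sets $Q$ of $\rho_D$-diameter at most $2^{-j}$. By Lemma~\ref{lem-lip}, the set of $x$ for which $S(D_x)$ meets $Q$ is contained in a cube $I_Q$ of side $C2^{-j}$. Let $N_j(x)$ be the number of sets $Q$ with $x\in I_Q$. Then $S(D_x)$ is covered by $N_j(x)$ of the sets $Q$, and
\[
\int_{[0,1]^n}N_j(x)\,dx\le2^{(\alpha-n)j+o(j)} .
\]
By Markov's inequality and the Borel--Cantelli lemma, $N_j(x)\le2^{(\alpha-n)j+o(j)}$ for Lebesgue-a.e.\ $x$. Since $D_x\le e^nD$, for such $x$ the set $S(D_x)$ has upper Minkowski dimension at most $\alpha-n$ with respect to $\rho_{D_x}$. (If $n>\alpha$, then $N_j(x)=0$ for large $j$, and the set is empty.)

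Now apply Lemma~\ref{lem-transfer} to the set $E$ of metrics $D'\in\cM$ for which $(S(D'),\rho_{D'})$ has upper Minkowski dimension greater than $\alpha-n$. This set is invariant under scaling. It is universally measurable because it can be expressed through the countably many analytic conditions ``$S(D')$ contains $N$ points at mutual distances greater than $2^{-j}$.'' We conclude that a.s.\ $S(D_h)$ has upper Minkowski dimension, and hence Hausdorff dimension, at most $\alpha-n$. \qed
\medskip

This completes the proof of Theorem~\ref{thm-main}.

\subsection{Proof of Theorem~\ref{thm-finite}}\label{sec-finite}

We claim that a finite family $\cP$ of more than $2^{n-1}$ geodesics from $z$ to $w$ contains an $n$-chain. This is clear for $n=1$. For $n\ge2$, choose a time at which the members of $\cP$ are not all in the same place. Some point $u$ is occupied at this time by at least one member and by at most half of the members. Let $P_n$ be one of these. The members which are elsewhere at this time never visit $u$, and there are more than $2^{n-2}$ of them. By induction they contain an $(n-1)$-chain, and appending $P_n$ proves the claim.

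By Proposition~\ref{prop-dim}, a.s.\ there is no $n$-chain with $n=\lfloor2d_\gamma\rfloor+1$. So a.s.\ $k(z,w)\le2^{\lfloor2d_\gamma\rfloor}$ for all $z,w$. \qed

\subsection{A smaller constant}

Nothing above depends on this subsection. Its purpose is to recover, and improve, the explicit constant of \cite{Gwy}.

\begin{prop}\label{prop-linear}
Theorem~\ref{thm-finite} holds with $m=3\lfloor2d_\gamma\rfloor+1$.
\end{prop}
\begin{proof}
We begin with a rerouting argument taken from \cite[Section 4.4]{Gwy}: if $v\ne w$ lies on a geodesic from $z$ to $w$ and $k(z,v)\ge2$, then $k(v,w)\le3$. Indeed, the union of two geodesics from $z$ to $v$ contains a Jordan curve, which misses $w$. Choose a rational point $q$ separated from $w$ by this curve. A geodesic from $q$ to $w$ meets one of the two geodesics, and can be rerouted along it through $v$ without changing its length. Hence $k(v,w)\le k(q,w)$, which is at most $3$ by Proposition~\ref{prop-four} applied at $q$.

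Let $\cP$ be a family of at least two geodesics from $z$ to $w$. By Theorem~\ref{thm-finite} it is finite. Moreover, two members are apart on only finitely many time intervals, since otherwise switching between them would produce infinitely many geodesics. So there is a first time $\tau$ at which two members, having been apart, meet again. Let $P$ be one of these two. For $t<\tau$, any member which visits $P(t)$ agrees with $P$ on $[0,t]$. If $t$ is close enough to $\tau$, then it agrees with $P$ on $[0,\tau]$, because $\cP$ is finite. Either $P(\tau)=w$ or the previous paragraph applies with $v=P(\tau)$, so at most three members visit $P(t)$.

Taking $u=P(t)$ in the induction of Section~\ref{sec-finite} shows that any family of more than $3n-2$ geodesics from $z$ to $w$ contains an $n$-chain. Now take $n=\lfloor2d_\gamma\rfloor+1$.
\end{proof}

\end{document}
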